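# Guarneri's entropy–dimension theorem by periodic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarneri proved that the entropy of a quantum state averaged over $T$ time steps grows like $D\ln T$ when its spectral measure has exact dimension $D$. We give a three-step proof. Rounding the spectrum to roots of unity makes the dynamics periodic, and over a full period the entropy is exactly a partition entropy of the spectral measure. Shortening the time window changes the entropy little, and so does undoing the rounding. The argument gives the upper and lower bounds together, with error $O(\ln\ln T)$, for every spectral measure.

## 1. The theorem, prior work, and what is new

Let $U=\int_{[0,2\pi)}e^{i\lambda}\,dE(\lambda)$ be a unitary operator on a Hilbert space. Let $\psi$ be a unit vector, with spectral measure $\mu=\langle\psi,E(\cdot)\psi\rangle$.

A *state* will mean a positive finite-rank operator of trace one. Its entropy is $S(\rho)=\operatorname{Tr}\eta(\rho)$, where $\eta(x)=-x\ln x$ and $\eta(0)=0$. For a unitary $W$ and an integer $T\ge1$, put
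$$
\rho_T(W)=\frac1T\sum_{t=0}^{T-1}|W^t\psi\rangle\langle W^t\psi| .
$$

Write $B(\lambda,r)=(\lambda-r,\lambda+r)$. The measure $\mu$ is *exactly scaling with dimension $D$* if
$$
\lim_{r\to0}\frac{\ln\mu(B(\lambda,r))}{\ln r}=D\qquad\text{for $\mu$-almost every }\lambda. \tag{1}
$$

**Theorem 1** (Guarneri [6, Theorem 1]). *If $\mu$ is exactly scaling with dimension $D$, then*
$$
\lim_{T\to\infty}\frac{S(\rho_T(U))}{\ln T}=D .
$$

**Prior work.** The only earlier proof I know is the original one, which consists of five propositions and treats the two bounds separately. The upper bound uses a tail estimate for wave packets, a basis built from the distribution function of $\mu$, a covering argument, a rearrangement, and a separate treatment of point spectrum. The lower bound imports bounds on wave-packet spreading from earlier work and converts them into an entropy inequality. For general $\mu$, that proof bounds the growth rate between a Hausdorff dimension and a box-counting dimension; see Section 4.

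**What is new.** We replace those arguments by one two-sided comparison. Let
$$
H_N=\sum_{j=0}^{N-1}\eta\bigl(\mu(I_j)\bigr),\qquad I_j=\Bigl[\frac{2\pi j}{N},\frac{2\pi (j+1)}{N}\Bigr),
$$
be the entropy of the partition of $[0,2\pi)$ into $N$ equal intervals.

**Theorem 2.** *For every $U$, every unit vector $\psi$ and every $T\geq1$,*
$$
\bigl|S(\rho_T(U))-H_T\bigr|\le \ln\ln(2T)+6 .
$$

Theorem 1 follows at once from this and the classical fact (Y) below. The only Fourier analysis in the proof is the orthogonality of roots of unity.

Two ingredients have precedents. Guarneri approximates $e^{it\lambda}$ by step functions in his tail estimate [6, Proposition 1]. The entropy of a periodic evolution over a full period is well known; see, for example, [2]. The new point is to treat the step approximation as a periodic dynamics and to compare part of a period with the whole period.

## 2. The proof

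We use three standard facts, none of which concerns dynamics. Each is proved in a few lines in Section 3.

**(M) Mixing** [7], [8, §11.3]. For a finite convex combination of states,
$$
\sum_i a_iS(\rho_i)\le S\Bigl(\sum_i a_i\rho_i\Bigr)\le\sum_i a_iS(\rho_i)+\sum_i\eta(a_i).
$$

**(F) Continuity** (a weak form of Fannes' inequality [5]). If the states $\rho,\sigma$ are supported in a common subspace of dimension at most $d$, then
$$
|S(\rho)-S(\sigma)|\le\tfrac12\|\rho-\sigma\|_1\ln d+\ln4 ,
$$
where $\|\cdot\|_1$ is the trace norm.

**(Y) Exact dimension equals information dimension** (Young [10]). If (1) holds, then $H_N/\ln N\to D$.

**Proof of Theorems 2 and 1.** Fix an integer $L\ge1$ and put $N=LT$. Round the spectrum of $U$ to the $N$-th roots of unity by setting
$$
V=\sum_{j=0}^{N-1}e^{2\pi ij/N}E(I_j).
$$

*Step 1: a full period.* The vectors $\psi_j=E(I_j)\psi$ are orthogonal, with $\|\psi_j\|^2=\mu(I_j)$, and $V^t\psi=\sum_je^{2\pi ijt/N}\psi_j$. Averaging over $0\le t<N$ cancels all cross terms, so
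$$
\rho_N(V)=\sum_j|\psi_j\rangle\langle\psi_j|,\qquad S(\rho_N(V))=H_N .
$$

*Step 2: part of a period.* Cutting the period into $L$ blocks of length $T$ gives
$$
\rho_N(V)=\frac1L\sum_{\ell=0}^{L-1}V^{\ell T}\rho_T(V)V^{-\ell T}.
$$
These $L$ conjugates of $\rho_T(V)$ all have the same entropy. By (M), therefore, $S(\rho_T(V))$ lies in the interval $[H_N-\ln L,\,H_N]$. So does $H_T$, because the partition into $N$ intervals splits each of the $T$ coarser intervals into $L$ pieces. Hence
$$
\bigl|S(\rho_T(V))-H_T\bigr|\le\ln L. \tag{2}
$$

*Step 3: undoing the rounding.* The spectral theorem gives $\|U^t-V^t\|\le2\pi t/N$. For unit vectors $u,v$, the operator
$$
|u\rangle\langle u|-|v\rangle\langle v|=|u-v\rangle\langle u|+|v\rangle\langle u-v|
$$
has trace norm at most $2\|u-v\|$. Thus
$$
\tfrac12\|\rho_T(U)-\rho_T(V)\|_1\le\frac1T\sum_{t=0}^{T-1}\frac{2\pi t}{N}\le\frac\pi L .
$$
Both states are supported in the span of the $2T$ vectors $U^t\psi,V^t\psi$ with $0\le t<T$. So (F) and (2) give
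$$
\bigl|S(\rho_T(U))-H_T\bigr|\le\frac{\pi}{L}\ln(2T)+\ln(4L).
$$

Take $L=\lceil\ln(2T)\rceil\le2\ln(2T)$. Since $\pi+\ln8<6$, this proves Theorem 2. Dividing by $\ln T$ and using (Y) proves Theorem 1. $\square$

## 3. Proofs of the standard facts

These proofs make the paper self-contained. No novelty is claimed for them.

**Proof of (M).** Let $\rho=\sum_i a_i\rho_i$, with all $a_i>0$. We work on the range of $\rho$. This space is finite-dimensional and contains the range of each $\rho_i$, and $\rho$ is invertible on it.

For a unit vector $e$, concavity of $\eta$, used twice, gives
$$
\eta(\langle e,\rho e\rangle)\ge\sum_i a_i\,\eta(\langle e,\rho_ie\rangle)\ge\sum_i a_i\langle e,\eta(\rho_i)e\rangle .
$$
Summing over an orthonormal eigenbasis of $\rho$ proves the left inequality.

For the right inequality, diagonalize each $a_i\rho_i$. This writes $\rho=\sum_kc_k|u_k\rangle\langle u_k|$, with unit vectors $u_k$, weights $c_k>0$, and
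$$
\sum_k\eta(c_k)=\sum_ia_iS(\rho_i)+\sum_i\eta(a_i).
$$
Put $m_k=\langle u_k,\rho^{-1}u_k\rangle$. Testing $c_k|u_k\rangle\langle u_k|\le\rho$ on the vector $\rho^{-1}u_k$ gives $c_km_k^2\le m_k$, so $m_k\le1/c_k$. By Jensen's inequality,
$$
S(\rho)=\sum_kc_k\langle u_k,\ln(\rho^{-1})u_k\rangle\le\sum_kc_k\ln m_k\le\sum_k\eta(c_k).\qquad\square
$$

**Proof of (F).** We deduce it from (M) by the argument of Alicki and Fannes [1], in the form given by Winter [9]. Let $\delta=\frac12\|\rho-\sigma\|_1\le1$, and assume $\delta>0$. The positive and negative parts of $\rho-\sigma$ are $\delta\alpha$ and $\delta\beta$, where $\alpha,\beta$ are states of rank at most $d$. Apply (M) to the two expressions for the state
$$
\omega=\frac{\rho+\delta\beta}{1+\delta}=\frac{\sigma+\delta\alpha}{1+\delta}.
$$
Since $S(\beta)\ge0$ and $S(\alpha)\le\ln d$, we obtain
$$
S(\rho)\le(1+\delta)S(\omega)\le S(\sigma)+\delta\ln d+(1+\delta)\ln2 .
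$$
Now use $\delta\le1$ and exchange $\rho$ and $\sigma$. $\square$

**Proof of (Y).** Let $N\ge3$. For $\lambda\in I_j$ put $p(\lambda)=\mu(I_j)$ and $b(\lambda)=\mu(B(\lambda,2\pi/N))$. This ball contains $I_j$ and lies in $I_{j-1}\cup I_j\cup I_{j+1}$. Hence $0<p\le b$ almost everywhere, and
$$
\int \frac bp\,d\mu\le3,\qquad \int\frac{d\mu}b\le\int\frac{d\mu}p\le N .
$$
Put $f_N=-\ln b/\ln N\ge0$. Since $H_N=-\int\ln p\,d\mu$, Jensen's inequality turns these two bounds into
$$
0\le \frac{H_N}{\ln N}-\int f_N\,d\mu\le\frac{\ln3}{\ln N},
\qquad
\int e^{f_N}d\mu\le\Bigl(\int\frac{d\mu}{b}\Bigr)^{1/\ln N}\le e. \tag{3}
$$
By (1), $f_N\to D$ almost everywhere. The second bound in (3) makes $(f_N)$ uniformly integrable, so $\int f_N\,d\mu\to D$. The first bound then gives $H_N/\ln N\to D$. $\square$

## 4. Measures that are not exactly scaling

The same proof determines the growth rate for every spectral measure. Let $\underline d(\lambda)$ and $\overline d(\lambda)$ be the lower and upper limits of the quotient in (1).

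**Corollary 3.** *For every $\mu$, the lower and upper limits of $S(\rho_T(U))/\ln T$ equal the lower and upper information dimensions of $\mu$, that is, the corresponding limits of $H_T/\ln T$. In particular,*
$$
\int\underline d\,d\mu\le\liminf_{T\to\infty}\frac{S(\rho_T(U))}{\ln T}\le\limsup_{T\to\infty}\frac{S(\rho_T(U))}{\ln T}\le\int\overline d\,d\mu . \tag{4}
$$

*Proof.* The first statement follows from Theorem 2. Then (4) is a known bound on information dimensions (compare [4]), which we can read off from (3). For the left inequality, apply Fatou's lemma to $f_N$. For the right one, apply the reverse Fatou lemma to $\min(f_N,M)$, note that $\int(f_N-M)_+\,d\mu\le e^{1-M}$, and let $M\to\infty$. $\square$

**Remark.** This also contains the general bounds of [6, Propositions 4 and 5]. Write $\mu=P\mu_p+(1-P)\mu_c$, where $\mu_p$ and $\mu_c$ are atomic and continuous probability measures. Guarneri's lower bound is the lower Hausdorff dimension $\dim_H^-(\mu)$. His upper bound is $(1-P)\dim_F(\mu_c)$, where
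$$
\dim_F(\nu)=\sup_{0<\varepsilon<1}\ \inf\{\overline{\dim}_BK:\ K\text{ compact},\ \nu(K)>1-\varepsilon\}.
$$

For any probability measure on the line, $\operatorname{ess\,inf}\underline d$ is its lower Hausdorff dimension and $\operatorname{ess\,sup}\overline d$ is its upper packing dimension [3, §10.1]. The latter is at most $\dim_F$, because packing dimension is countably stable and bounded by upper box dimension. Moreover, $\overline d$ vanishes at atoms of $\mu$, and at $\mu_c$-almost every point it is at most the upper local dimension of $\mu_c$. Therefore
$$
\dim_H^-(\mu)\le\int\underline d\,d\mu,\qquad \int\overline d\,d\mu\le(1-P)\dim_F(\mu_c),
$$
and (4) implies both of Guarneri's bounds.

## References

1. R. Alicki and M. Fannes, *Continuity of quantum conditional information*, J. Phys. A **37** (2004), L55–L57.
2. A. Boette, R. Rossignoli, N. Gigena and M. Cerezo, *System-time entanglement in a discrete time model*, Phys. Rev. A **93** (2016), 062127; arXiv:1512.07313.
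3. K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.
4. A.-H. Fan, K.-S. Lau and H. Rao, *Relationships between different dimensions of a measure*, Monatsh. Math. **135** (2002), 191–201.
5. M. Fannes, *A continuity property of the entropy density for spin lattice systems*, Comm. Math. Phys. **31** (1973), 291–294.
6. I. Guarneri, *On the dynamical meaning of spectral dimensions*, Ann. Inst. H. Poincaré Phys. Théor. **68** (1998), 491–506; arXiv:math-ph/9804009.
7. O. E. Lanford III and D. W. Robinson, *Mean entropy of states in quantum-statistical mechanics*, J. Math. Phys. **9** (1968), 1120–1125.
8. M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information*, Cambridge University Press, 2000.
9. A. Winter, *Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints*, Comm. Math. Phys. **347** (2016), 291–313; arXiv:1507.07775.
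10. L.-S. Young, *Dimension, entropy and Lyapunov exponents*, Ergodic Theory Dynam. Systems **2** (1982), 109–124.
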